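\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\Dre}{\Delta^{\rm re}}
\newcommand{\Dim}{\Delta^{\rm im}}
\newcommand{\Dreg}{\Delta^{\rm reg}}
\newcommand{\Dqs}{\Delta^{\rm qs}}
\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\qs}{\mathsf{qs}}
\DeclareMathOperator{\End}{End}
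\DeclareMathOperator{\rad}{rad}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-simple modules and imaginary roots of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular components of the Auslander--Reiten quiver of a wild quiver are of type $\Z A_\infty$, and the modules on their boundaries are called quasi-simple. We prove that, over an algebraically closed field, every positive imaginary root of a connected wild acyclic quiver is the dimension vector of a quasi-simple module. This answers a question of Bo Chen, who treated the Kronecker quivers. More precisely, if the indecomposables of such a dimension vector depend on $p$ parameters, then those which are not quasi-simple depend on at most $(p+2)/4$ parameters. We deduce which quasi-lengths occur for each dimension vector, and that absolutely quasi-simple modules over finite fields are counted by polynomials. Finally we classify the sets of dimension vectors of regular components, and bound the number of modules of equal length in such a component.
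\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The indecomposable representations of a finite connected acyclic quiver $Q$ over an algebraically closed field $k$ can be organized in two ways.
The first one is Kac's Theorem \cite{K1,K2}: their dimension vectors are the positive roots, and those with dimension vector $\alpha$ depend on $p(\alpha):=1-q(\alpha)$ parameters, where $q$ is the Tits form.
The second one is Auslander--Reiten theory \cite{ARS}. If $Q$ is wild, then each regular component of the Auslander--Reiten quiver is of type $\Z A_\infty$ \cite{R1}. The position of a module in such a component is measured by its \emph{quasi-length}, and the modules of quasi-length one are called \emph{quasi-simple}.

The aim of this paper is to compare these two descriptions. The following question was recorded as unsolved by Chen \cite[Section 3]{Ch}.

\begin{problem}\label{problem}
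Let $Q$ be a connected wild acyclic quiver. Is every positive imaginary root the dimension vector of a quasi-simple module?
\end{problem}

Chen gave a positive answer for the wild Kronecker quivers. In that case each imaginary root is the dimension vector of a brick, and each regular brick is quasi-simple. Both of these statements fail for general wild quivers: there are imaginary roots which are not Schur roots, and regular bricks of quasi-length two (see Section~\ref{section example}). Moreover the analogue of Problem~\ref{problem} for tame quivers has a negative answer. Our main result solves Problem~\ref{problem} for all wild quivers, in the following stronger form.

\begin{theorem}[Theorem~\ref{main}]\label{intro 1}
Let $Q$ be a connected wild acyclic quiver, and $\alpha$ a positive imaginary root.
\begin{enumerate}[\rm(1)]
\item The quasi-simple $kQ$-modules with dimension vector $\alpha$ depend on $p(\alpha)\ge1$ parameters. In particular, there are infinitely many of them.
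\item The other indecomposable $kQ$-modules with dimension vector $\alpha$ depend on at most $(p(\alpha)+2)/4$ parameters.
\end{enumerate}
\end{theorem}

The proof is short. A regular module is determined by its quasi-length and its quasi-socle, so it has no more parameters than its quasi-socle. On the other hand, we show that the number $p$ grows at least quadratically along a ray whose quasi-socle has an imaginary dimension vector (Proposition~\ref{growth}). The comparison with Kac's Theorem gives the result. As a consequence, we determine from the root system all quasi-lengths which occur for a given dimension vector (Corollary~\ref{quasi-lengths}).

The same comparison applies to the Kac polynomial $A_\alpha(t)$, which counts absolutely indecomposable representations over the finite field $\F_t$.

\begin{theorem}[Theorem~\ref{counting}]\label{intro 2}
For each positive imaginary root $\alpha$, the number of absolutely quasi-simple $\F_tQ$-modules with dimension vector $\alpha$ is given by a monic polynomial $B_\alpha\in\Z[t]$ of degree $p(\alpha)$, and $\deg(A_\alpha-B_\alpha)\le(p(\alpha)+2)/4$.
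\end{theorem}

Thus, for given $Q$ and $\alpha$, the answer to Problem~\ref{problem} is also positive over all but finitely many finite fields. We do not know whether it is positive over every field.

By a theorem of Zhang \cite{Z}, the modules in a regular component are determined by their dimension vectors. For Kronecker quivers, Chen \cite{Ch} also studied when two components have the same dimension vectors, and how many modules in one component can have the same length. We treat these questions for all wild quivers. Let $\Phi$ be the Coxeter transformation.

\begin{theorem}[Theorems~\ref{sets} and \ref{bound}]\label{intro 3}
Let $Q$ be a connected wild acyclic quiver.
\begin{enumerate}[\rm(1)]
\item Two regular components have the same set of dimension vectors if and only if the dimension vectors of their quasi-simple modules form the same $\Phi$-orbit. Each $\Phi$-orbit of positive imaginary roots arises in this way from exactly $|k|$ components.
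\item There is a constant $N_Q$ such that each regular component contains at most $N_Q$ modules of any given length.
\end{enumerate}
\end{theorem}

Section~\ref{section prelim} collects the classical results which we use. Section~\ref{section main} is devoted to the proof of Theorem~\ref{intro 1}. In Sections~\ref{section finite} and \ref{section components}, we prove Theorems~\ref{intro 2} and \ref{intro 3} respectively. Finally, in Section~\ref{section example}, we give an example in which the bound of Theorem~\ref{intro 1} is attained.

\section{Preliminaries}\label{section prelim}

Throughout, $Q$ is a finite connected acyclic quiver with $n$ vertices whose underlying graph is neither Dynkin nor extended Dynkin, and $k$ is an algebraically closed field. Modules are finite dimensional representations of $Q$.

\subsection{Roots and Kac's Theorem}

Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For $x=(x_i)\in\R^n$, we put
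\[|x|:=\sum_ix_i,\qquad q(x):=\sum_ix_i^2-\sum_{i\to j}x_ix_j,\qquad p(x):=1-q(x).\]
Let $(-,-)$ be the symmetric bilinear form with $(x,x)=2q(x)$. It is invariant under the Weyl group $W$, which is generated by the reflections $s_i(x)=x-(x,e_i)e_i$. We denote by $\Dre$ (resp.\ $\Dim$) the set of positive real (resp.\ imaginary) roots. Then $q=1$ holds on $\Dre$, and $q\le0$ holds on $\Dim$.

\begin{fact}[{\cite[Proposition 5.2]{K3}}]\label{chamber}
The set $\Dim$ is stable under $W$. Each $W$-orbit in $\Dim$ contains exactly one element $x$ satisfying $(x,e_i)\le0$ for all $i$.
\end{fact}

For a dimension vector $\alpha$, let $\rep(\alpha)$ be the affine space of representations with dimension vector $\alpha$. The orbits of $G_\alpha:=\prod_i{\rm GL}_{\alpha_i}(k)$ are the isomorphism classes. The indecomposables form a constructible subset $\ind(\alpha)$.

\begin{definition}
Let $U\subseteq\rep(\alpha)$ be a $G_\alpha$-stable constructible subset, and $U_s$ the union of the orbits of dimension $s$ in $U$. The \emph{number of parameters} of $U$ is
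\[\mu(U):=\max_s\,(\dim U_s-s),\]
where $\dim\emptyset=-\infty$.
\end{definition}

Clearly $\mu(U\cup U')=\max\{\mu(U),\mu(U')\}$ holds. If $\mu(U)\ge1$, then $U$ consists of exactly $|k|$ orbits.

\begin{fact}[Kac's Theorem \cite{K1,K2}, see also \cite{KR}]\label{Kac}
\begin{enumerate}[\rm(1)]
\item $\ind(\alpha)$ is non-empty if and only if $\alpha\in\Dre\cup\Dim$. In this case, $\mu(\ind(\alpha))=p(\alpha)$ holds. If $\alpha\in\Dre$, then $\ind(\alpha)$ is a single orbit.
\item For $\alpha\in\Dre\cup\Dim$, there is a monic polynomial $A_\alpha\in\Z[t]$ of degree $p(\alpha)$ whose value at each prime power $t$ is the number of isomorphism classes of absolutely indecomposable $\F_tQ$-modules with dimension vector $\alpha$.
\end{enumerate}
\end{fact}

\subsection{Regular components}

We refer to \cite{ARS,Ke} for the material in this subsection. Let $\tau$ be the Auslander--Reiten translation, and $\Phi\in W$ the Coxeter transformation. Thus $\udim\tau M=\Phi(\udim M)$ holds for each indecomposable non-projective module $M$. An indecomposable module is regular if and only if its dimension vector belongs to
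\[\Dreg:=\{x\in\Dre\cup\Dim\mid\Phi^ix\mbox{ is positive for all }i\in\Z\}.\]
We have $\Dim\subseteq\Dreg$ by Fact~\ref{chamber}. An indecomposable regular module $X$ is \emph{quasi-simple} if the almost split sequence starting at $X$ has an indecomposable middle term.

\begin{fact}[\cite{R1}]\label{ZA}
Each regular component is of type $\Z A_\infty$, and its quasi-simple modules form one $\tau$-orbit. Each quasi-simple module $X$ gives a chain $X=X[1]\to X[2]\to\cdots$ of irreducible monomorphisms between indecomposable modules, with almost split sequences
\begin{equation}\label{mesh}
0\to X[\ell]\to X[\ell+1]\oplus(\tau^{-1}X)[\ell-1]\to(\tau^{-1}X)[\ell]\to0\qquad(\ell\ge1),
\end{equation}
where $(\tau^{-1}X)[0]:=0$. Each indecomposable regular module is isomorphic to $X[\ell]$ for a unique $\ell\ge1$ and a quasi-simple module $X$ which is unique up to isomorphism.
\end{fact}

We call $\ell$ the \emph{quasi-length} and $X$ the \emph{quasi-socle} of $X[\ell]$. By \eqref{mesh} and induction on $\ell$, we have
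\begin{equation}\label{sigma}
\udim X[\ell]=\sigma_\ell(\udim X),\qquad\mbox{where }\ \sigma_\ell:=1+\Phi^{-1}+\cdots+\Phi^{-(\ell-1)}.
\end{equation}

\begin{fact}[\cite{PT,R2}, see also \cite{Ke}]\label{spectral}
The spectral radius $\rho$ of $\Phi$ satisfies $\rho>1$. There are vectors $y^\pm\in\R_{>0}^n$ with $|y^\pm|=1$ and linear forms $\lambda^\pm\colon\R^n\to\R$ such that
\[\lim_{m\to\infty}\rho^{-m}\Phi^{\pm m}v=\lambda^\pm(v)\,y^\pm\qquad\mbox{for all }v\in\R^n.\]
Moreover $\lambda^+(\udim X)$ and $\lambda^-(\udim X)$ are positive for each non-zero regular module $X$.
\end{fact}

The limit formula gives
\begin{equation}\label{eigen}
\lambda^+\circ\Phi=\rho\lambda^+\qquad\mbox{and}\qquad\lambda^-\circ\Phi=\rho^{-1}\lambda^-.
\end{equation}
In particular, for each $x\in\Dreg$, the vectors $\Phi^ix$ $(i\in\Z)$ are pairwise distinct.

\section{Dimension vectors of quasi-simple modules}\label{section main}

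\subsection{Definitions and results}

Let $\qs(\alpha)\subseteq\ind(\alpha)$ be the set of quasi-simple modules. For $x\in\Dreg$ and $\ell\ge1$, we put
\[U(x,\ell):=\{M\in\rep(\sigma_\ell x)\mid M\simeq X[\ell]\mbox{ for some }X\in\qs(x)\}.\]
These sets are constructible by Lemma~\ref{constructible} below. By Fact~\ref{ZA} and \eqref{sigma}, for each $\alpha\in\Dreg$ we have
\begin{equation}\label{partition}
\ind(\alpha)=\qs(\alpha)\sqcup\bigsqcup_{(x,\ell)\in P(\alpha)}U(x,\ell),
\end{equation}
where
\[P(\alpha):=\{(x,\ell)\in\Dreg\times\Z_{\ge2}\mid\sigma_\ell x=\alpha\}.\]
The set $P(\alpha)$ is finite, since each of its elements satisfies $|x|<|\alpha|$ and $\ell\le|\alpha|$.

The main result of this paper is the following.

\begin{theorem}\label{main}
For each $\alpha\in\Dim$, we have
\[\mu(\qs(\alpha))=p(\alpha)\qquad\mbox{and}\qquad\mu(\ind(\alpha)\setminus\qs(\alpha))\le\frac{p(\alpha)+2}{4}.\]
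\end{theorem}

To state a consequence, we introduce a set of roots which depends only on $Q$.

\begin{definition}\label{define Dqs}
We define $\Dqs\subseteq\Dreg$ by induction on $|\alpha|$ as follows.
\begin{enumerate}[$\bullet$]
\item Each $\alpha\in\Dim$ belongs to $\Dqs$.
\item A real root $\alpha\in\Dreg$ belongs to $\Dqs$ if and only if there is no $(x,\ell)\in P(\alpha)$ with $x\in\Dqs$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{quasi-lengths}
Let $\alpha\in\Dreg$ and $\ell\ge1$.
\begin{enumerate}[\rm(1)]
\item $\qs(\alpha)$ is non-empty if and only if $\alpha\in\Dqs$. In this case, $\mu(\qs(\alpha))=p(\alpha)$ holds.
\item There is an indecomposable module with dimension vector $\alpha$ and quasi-length $\ell$ if and only if $\alpha\in\sigma_\ell(\Dqs)$. In this case, the number of parameters of such modules is
\[\max\{p(x)\mid x\in\Dqs,\ \sigma_\ell x=\alpha\}.\]
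\end{enumerate}
\end{corollary}

\subsection{The Tits form along a ray}

We start with an inequality for the Weyl group. It is a form of the standard inequality for weights of integrable highest weight modules \cite[Proposition 11.4]{K3}, and we give a direct proof.

\begin{lemma}\label{Weyl}
Let $x\in\Dim$ and $y\in Wx$. If $y\neq x$, then $(x,y)\le(x,x)-1$.
\end{lemma}

\begin{proof}
After applying an element of $W$ to both $x$ and $y$, we can assume that $(x,e_i)\le0$ holds for all $i$. Put $y_0:=y$. If $y_j\neq x$, then by Fact~\ref{chamber} there is a vertex $i$ with $(y_j,e_i)>0$, and we put $y_{j+1}:=s_iy_j$. This is a positive root with $y_{j+1}<y_j$. Therefore the process stops, and we have $y_r=x$ for some $r\ge1$.

The last step shows that $y_{r-1}=x+ce_i$ holds for some vertex $i$, where $c=-(x,e_i)>0$. Thus $y-x=ce_i+z$ holds with $z\in\Z_{\ge0}^n$, and we obtain
\[(x,y)-(x,x)=c(x,e_i)+(x,z)\le-c^2\le-1.\qedhere\]
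\end{proof}

The following is the key estimate. It is the step in which wildness is essential.

\begin{proposition}\label{growth}
For each $x\in\Dim$ and $\ell\ge1$, we have
\[q(\sigma_\ell x)\le\ell^2q(x)-\binom{\ell}{2}.\]
\end{proposition}

\begin{proof}
The roots $x_j:=\Phi^{-j}x$ $(0\le j<\ell)$ lie in one $W$-orbit, and they are pairwise distinct by \eqref{eigen}. Lemma~\ref{Weyl} gives $(x_i,x_j)\le2q(x)-1$ for $i\neq j$. Thus
\[q(\sigma_\ell x)=\sum_jq(x_j)+\sum_{i<j}(x_i,x_j)\le\ell q(x)+\binom\ell2\bigl(2q(x)-1\bigr)=\ell^2q(x)-\binom\ell2.\qedhere\]
\end{proof}

\begin{corollary}\label{gap}
Let $\alpha\in\Dim$ and $(x,\ell)\in P(\alpha)$. Then
\[p(x)\le\frac{p(\alpha)+2}{4}<p(\alpha).\]
\end{corollary}

\begin{proof}
The second inequality holds since $p(\alpha)\ge1$. If $x$ is real, then $p(x)=0$ and the first one is clear. If $x$ is imaginary, then $q(x)\le0$ and $\ell\ge2$, so Proposition~\ref{growth} gives $q(\alpha)\le4q(x)-1$. This is equivalent to $4p(x)\le p(\alpha)+2$.
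\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{quasi-lengths}}

We need to compare the numbers of parameters of $\qs(x)$ and $U(x,\ell)$. For this, we check that the construction $X\mapsto X[\ell]$ is algebraic.

\begin{lemma}\label{constructible}
For each $x\in\Dreg$ and $\ell\ge1$, the set
\[R:=\{(X,M)\in\rep(x)\times\rep(\sigma_\ell x)\mid X\in\qs(x)\mbox{ and }M\simeq X[\ell]\}\]
is constructible. In particular, $\qs(x)$ and $U(x,\ell)$ are constructible.
\end{lemma}

\begin{proof}
By Chevalley's Theorem, a set defined by a first-order formula in the language of fields is constructible. We show that $R$ is such a set.

For modules with fixed dimension vectors, the following are first-order conditions on their matrices: being indecomposable, being isomorphic, one being a direct summand of another, and a sequence of morphisms being exact or split exact. For an indecomposable non-projective module $L$, the condition $N\simeq\tau L$ is also first-order. Indeed, let $0\to P_1\to P_0\to L\to0$ be the standard projective resolution, and $\nu$ the Nakayama functor. Then $\tau L$ is the kernel of $\nu P_1\to\nu P_0$. The terms of this morphism depend only on $\udim L$, and its matrices depend polynomially on those of $L$.

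A non-split exact sequence $0\to\tau L\to E\to L\to0$ is almost split if and only if each non-invertible endomorphism of $L$ factors through $E\to L$ \cite[Proposition V.2.2]{ARS}. Therefore, for an indecomposable regular module $N$ with fixed dimension vector, the condition that $E$ is the middle term of the almost split sequence starting at $N$ is first-order.

Now $X\in\ind(x)$ is quasi-simple if and only if the middle term for $N=X$ is indecomposable. In this case, \eqref{mesh} shows that $X[j+1]$ is, up to isomorphism, the unique indecomposable direct summand with dimension vector $\sigma_{j+1}x$ of the middle term for $N=X[j]$. Using this for $1\le j<\ell$, we obtain a first-order description of $R$. The last assertion follows since $\qs(x)$ and $U(x,\ell)$ are the two projections of $R$.
\end{proof}

\begin{lemma}\label{same parameters}
For each $x\in\Dreg$ and $\ell\ge1$, we have $\mu(U(x,\ell))=\mu(\qs(x))$.
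\end{lemma}

\begin{proof}
For $s,s'\ge0$, let $R_{s,s'}$ be the set of $(X,M)\in R$ such that the orbits of $X$ and $M$ have dimensions $s$ and $s'$ respectively. Let $V_{s,s'}$ and $V'_{s,s'}$ be its projections to $\rep(x)$ and $\rep(\sigma_\ell x)$. All these sets are constructible by Lemma~\ref{constructible}.

By Fact~\ref{ZA}, the correspondence $X\mapsto X[\ell]$ is injective on isomorphism classes. Thus each fibre of $R_{s,s'}\to V_{s,s'}$ is a single orbit of dimension $s'$, and each fibre of $R_{s,s'}\to V'_{s,s'}$ is a single orbit of dimension $s$. It follows that
\[\dim V_{s,s'}-s=\dim R_{s,s'}-s-s'=\dim V'_{s,s'}-s'.\]
Taking the maximum over $s$ and $s'$, we obtain the assertion.
\end{proof}

We are ready to prove our main result.

\begin{proof}[Proof of Theorem~\ref{main}]
For each $(x,\ell)\in P(\alpha)$, Lemma~\ref{same parameters}, Fact~\ref{Kac}(1) and Corollary~\ref{gap} give
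\[\mu(U(x,\ell))=\mu(\qs(x))\le\mu(\ind(x))=p(x)\le\frac{p(\alpha)+2}4<p(\alpha).\]
Since $P(\alpha)$ is finite, \eqref{partition} gives the asserted bound for $\ind(\alpha)\setminus\qs(\alpha)$. This bound is smaller than $\mu(\ind(\alpha))=p(\alpha)$, and hence $\mu(\qs(\alpha))=p(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quasi-lengths}]
(1) For imaginary $\alpha$, this is Theorem~\ref{main}. For real $\alpha$, we use induction on $|\alpha|$. Since $\ind(\alpha)$ is a single orbit, \eqref{partition} shows that $\qs(\alpha)$ is non-empty if and only if $\qs(x)$ is empty for all $(x,\ell)\in P(\alpha)$. By induction, this is equivalent to $\alpha\in\Dqs$. In this case $\mu(\qs(\alpha))=0=p(\alpha)$.

(2) The modules in question form the union of the sets $U(x,\ell)$ with $\sigma_\ell x=\alpha$. Thus the assertion follows from (1) and Lemma~\ref{same parameters}.
\end{proof}

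\section{Quasi-simple modules over finite fields}\label{section finite}

In this section, $t$ is a prime power and $k$ is an algebraic closure of $\F_t$.

\begin{definition}
An $\F_tQ$-module $M$ is \emph{absolutely quasi-simple} if the $kQ$-module $k\otimes_{\F_t}M$ is quasi-simple. For $\alpha\in\Dreg$, let $B_\alpha(t)$ be the number of isomorphism classes of such modules with dimension vector $\alpha$.
\end{definition}

\begin{remark}
An absolutely quasi-simple module $M$ is quasi-simple over $\F_t$. Indeed, since $M$ is absolutely indecomposable, we have $\rad\End(k\otimes M)=k\otimes\rad\End(M)$. Moreover $\tau$ commutes with $k\otimes-$. By the criterion \cite[Proposition V.2.2]{ARS} used in Lemma~\ref{constructible}, the almost split sequence ending at $M$ remains almost split over $k$. Its middle term is indecomposable over $k$, and hence over $\F_t$.
\end{remark}

\begin{theorem}\label{counting}
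Let $\alpha\in\Dreg$.
\begin{enumerate}[\rm(1)]
\item $B_\alpha(t)$ is given by a polynomial in $\Z[t]$ of degree at most $p(\alpha)$. These polynomials are determined by
\begin{equation}\label{recursion}
B_\alpha=A_\alpha-\sum_{(x,\ell)\in P(\alpha)}B_x.
\end{equation}
\item If $\alpha\in\Dim$, then $\deg(A_\alpha-B_\alpha)\le(p(\alpha)+2)/4$. In particular, $B_\alpha$ is monic of degree $p(\alpha)$, and $B_\alpha(t)>0$ holds for all but finitely many prime powers $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a $kQ$-module $M$, let $FM$ be the module obtained by raising all matrix entries to the $t$-th power. By Lang's Theorem, $k\otimes_{\F_t}-$ gives a bijection from the isomorphism classes of absolutely indecomposable $\F_tQ$-modules to the isomorphism classes of indecomposable $kQ$-modules fixed by $F$.

Since $F$ is an additive autoequivalence preserving dimension vectors, it preserves almost split sequences. Thus $F(X[\ell])\simeq(FX)[\ell]$ holds for each quasi-simple module $X$. By Fact~\ref{ZA}, the class of $X[\ell]$ is fixed by $F$ if and only if so is the class of $X$. Counting the fixed classes in \eqref{partition}, we obtain \eqref{recursion} as an equality of numbers.

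The set $P(\alpha)$ does not depend on $t$. Hence induction on $|\alpha|$ shows that $B_\alpha$ is given by a polynomial in $\Z[t]$. Since $0\le B_\alpha(t)\le A_\alpha(t)$ holds for all prime powers $t$, its degree is at most $p(\alpha)$. This proves (1). Now (2) follows from (1), Corollary~\ref{gap} and Fact~\ref{Kac}(2).
\end{proof}

\section{Dimension vectors in regular components}\label{section components}

We return to an arbitrary algebraically closed field $k$.

\subsection{Components with the same dimension vectors}

For a regular component $\mathcal{C}$, let $D(\mathcal{C})$ be the set of dimension vectors of the modules in $\mathcal{C}$. The dimension vectors of the quasi-simple modules in $\mathcal{C}$ form a $\Phi$-orbit, which we denote by $O(\mathcal{C})$.

\begin{theorem}\label{sets}
\begin{enumerate}[\rm(1)]
\item For regular components $\mathcal{C}$ and $\mathcal{C}'$, we have $D(\mathcal{C})=D(\mathcal{C}')$ if and only if $O(\mathcal{C})=O(\mathcal{C}')$.
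\item The orbits $O(\mathcal{C})$ are precisely the $\Phi$-orbits of the elements of $\Dqs$. The orbit of $x\in\Dqs$ comes from exactly one component if $x$ is real, and from exactly $|k|$ components if $x$ is imaginary.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Fact~\ref{ZA} and \eqref{sigma}, we have $D(\mathcal{C})=\bigcup_{\ell\ge1}\sigma_\ell(O(\mathcal{C}))$. This gives the `if' part. For the converse, consider the function $h(v):=\lambda^+(v)\lambda^-(v)$. By \eqref{eigen}, it is $\Phi$-invariant and satisfies
\[h(\sigma_\ell v)=\Bigl(\sum_{j=0}^{\ell-1}\rho^{-j}\Bigr)\Bigl(\sum_{j=0}^{\ell-1}\rho^{j}\Bigr)h(v).\]
Since $h$ is positive on $O(\mathcal{C})$, the set $O(\mathcal{C})$ consists exactly of the elements of $D(\mathcal{C})$ at which $h$ is minimal. Thus $D(\mathcal{C})$ determines $O(\mathcal{C})$.

(2) Since $\Phi$ acts freely on $O(\mathcal{C})$, a component contains at most one quasi-simple module with a given dimension vector. Hence the components $\mathcal{C}$ with $x\in O(\mathcal{C})$ correspond bijectively to the orbits in $\qs(x)$. The assertion follows from Corollary~\ref{quasi-lengths}(1) and Fact~\ref{Kac}(1).
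\end{proof}

\subsection{Modules of the same length}

Our last result is the following.

\begin{theorem}\label{bound}
There is a constant $N_Q$ such that, for each $d\ge1$, each regular component contains at most $N_Q$ modules of length $d$.
\end{theorem}

To prove this, we compare the length with the linear form $\omega:=\lambda^++\lambda^-$. Recall that a non-zero regular module is \emph{elementary} if it is not an extension of two non-zero regular modules. By induction on the length, each regular module has a filtration with elementary factors. We use the following theorem of Kerner and Lukas.

\begin{fact}[\cite{KL}]\label{elementary}
The dimension vectors of the elementary modules lie in finitely many $\Phi$-orbits.
\end{fact}

\begin{lemma}\label{compare}
There is a constant $C\ge1$ such that the dimension vector $v$ of each regular module satisfies
\[C^{-1}|v|\le\omega(v)\le C|v|.\]
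\end{lemma}

\begin{proof}
Let $e$ be the dimension vector of an elementary module. By Fact~\ref{spectral} and \eqref{eigen}, the ratio
\[\frac{\omega(\Phi^me)}{|\Phi^me|}=\frac{\rho^m\lambda^+(e)+\rho^{-m}\lambda^-(e)}{|\Phi^me|}\]
is positive for all $m\in\Z$, and tends to $1$ as $m\to\pm\infty$. Hence it is bounded above and below by positive constants. By Fact~\ref{elementary}, one constant $C$ works for all elementary modules. Since $\omega$ and $|-|$ are linear, it works for all regular modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $X$ be a quasi-simple module in a regular component $\mathcal{C}$, and $x:=\udim X$. The modules in $\mathcal{C}$ are
\[M_{a,b}:=(\tau^{-a}X)[b-a+1]\qquad(a,b\in\Z,\ a\le b),\]
and $\udim M_{a,b}=\sum_{i=a}^b\Phi^{-i}x$. Put $u_i:=\rho^{-i}\lambda^+(x)$, $v_i:=\rho^i\lambda^-(x)$ and $\kappa:=\rho/(\rho-1)$. By \eqref{eigen}, we have $\omega(\udim M_{a,b})=\sum_{i=a}^b(u_i+v_i)$. Bounding the two geometric sums, we obtain
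\[\max\{u_a,v_b\}\le\omega(\udim M_{a,b})\le2\kappa\max\{u_a,v_b\}.\]
Assume that $M_{a,b}$ has length $d$. By Lemma~\ref{compare}, one of $u_a$ and $v_b$ belongs to the interval $[d/(2\kappa C),\,Cd]$. Each of the geometric sequences $(u_i)_{i\in\Z}$ and $(v_i)_{i\in\Z}$ has at most $1+\log_\rho(2\kappa C^2)$ terms in this interval.

For fixed $a$, the length of $M_{a,b}$ is strictly increasing in $b$. For fixed $b$, it is strictly decreasing in $a$. Thus each of these terms accounts for at most one module of length $d$, and $N_Q:=2+2\log_\rho(2\kappa C^2)$ satisfies the desired condition.
\end{proof}

\section{An example from the four subspace quiver}\label{section example}

Let $Q'$ be the quiver of type $\widetilde{D}_4$ with arrows $i\to0$ $(1\le i\le4)$, and let
\[\delta:=2e_0+e_1+e_2+e_3+e_4.\]
All indecomposable $kQ'$-modules with dimension vector $2\delta$ have quasi-length $2$ or $4$. Thus Theorem~\ref{main} does not extend to tame quivers.

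Let $Q$ be the wild quiver obtained from $Q'$ by adding an arrow $5\to1$. Then $kQ$ is a one-point extension of $kQ'$. For an indecomposable regular $kQ'$-module $Z$ with $X:=\tau_{Q'}Z$, we have
\begin{equation}\label{one-point}
\udim\tau_QZ=\udim X+(\dim X_1)e_5,
\end{equation}
and the almost split sequence of $kQ'$-modules ending at $Z$ remains almost split over $kQ$ if and only if $X_1=0$.

\begin{example}
We consider the imaginary root $\delta$ of $Q$, which has $A_\delta=t+4$. The indecomposable modules with dimension vector $\delta$ are $kQ'$-modules. An irreducible monomorphism over $kQ$ into such a module is also irreducible over $kQ'$. Hence only the six modules in the three tubes of rank two can fail to be quasi-simple over $kQ$.

These six modules are bricks, and their quasi-socles over $kQ'$ have dimension vectors $e_0+e_i+e_j$ $(1\le i<j\le4)$. By the criterion above, exactly the three with $i\neq1$ have quasi-length two over $kQ$. Therefore
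\[B_\delta=t+1.\]
\end{example}

\begin{example}
By \eqref{one-point}, we have $\Phi\delta=\delta+e_5$. Put $x:=\delta+e_5$ and $\alpha:=\sigma_2x=2\delta+e_5$. Since $(\delta,e_5)=-1$, we have $q(x)=0$ and $q(\alpha)=-1$. Thus equality holds in Proposition~\ref{growth} for $\ell=2$.

By Theorem~\ref{main}, the quasi-simple modules with dimension vector $\alpha$ depend on $p(\alpha)=2$ parameters. By Corollary~\ref{quasi-lengths}, those of quasi-length two depend on $1=(p(\alpha)+2)/4$ parameter. Thus the bound in Theorem~\ref{main} is attained.
\end{example}

\end{document}
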